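\documentclass[11pt, leqno, a4paper]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand*{\bydef}{\overset{\rm def}{=}}
\newcommand*{\norm}[1]{\Vert #1\Vert}
\newcommand*{\jb}[1]{\langle #1\rangle}
\renewcommand*{\div}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Inhomogeneous Navier--Stokes--Maxwell]{Non-uniqueness of Leray solutions and the sharp uniqueness threshold for the planar inhomogeneous Navier--Stokes--Maxwell equations}
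\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a viscous, incompressible and electrically conducting fluid in the plane, whose density is close to a positive constant. The initial velocity is square integrable and the initial electromagnetic field belongs to $H^s(\R^2)$, with $s>0$. Solutions are known to be unique when the density is constant, and also when the electromagnetic field is absent.

We show that uniqueness for the coupled system has a threshold at $s=\frac14$. If $s>\frac14$, there is exactly one global weak solution of finite energy. If $s<\frac14$, there are arbitrarily small data, with a H\"older continuous density, which generate two distinct global solutions satisfying the energy equality. No external force is used. The counterexample is an infinite chain of amplifiers of particle displacements, which are driven by the Lorentz force and communicate through inertia and pressure.
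\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A conducting incompressible fluid with variable density $\rho$, velocity $u$ and pressure $\Pi$ interacts with an electromagnetic field $F=(E,B)$ through the system
\begin{equation}\label{NSM}
\begin{cases}
\begin{aligned}
\text{\tiny(Continuity equation)}&&&\partial_t\rho+\div(\rho u)=0,\\
\text{\tiny(Momentum equation)}&&&\partial_t(\rho u)+\div(\rho u\otimes u)-\Delta u+\nabla\Pi=j\times B,&\div u=0,\\
\text{\tiny(Amp\`ere's equation)}&&&\partial_tE-\nabla\times B=-j,\\
\text{\tiny(Faraday's equation)}&&&\partial_tB+\nabla\times E=0,&\div B=0,\\
\text{\tiny(Ohm's law)}&&&j=E+u\times B,
\end{aligned}
\end{cases}
\end{equation}
with initial data $(\rho_0,u_0,F_0)$, where $u_0$ and $B_0$ are always divergence free. As in \cite{AHS}, the variables $(t,x)$ range over $\R^+\times\R^2$, the fields $u,E,B$ have three components, and $\nabla=(\partial_1,\partial_2,0)$. The viscosity, the conductivity and the speed of light are set equal to one.

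By a \emph{weak solution} we mean a distributional solution of this Cauchy problem such that $\rho$ is bounded and, locally in time,
\[
(u,F)\in L^\infty L^2,\qquad (\nabla u,j)\in L^2L^2.
\]
It is a \emph{Leray solution} if, moreover, for almost every $t>0$,
\begin{equation}\label{energy}
\norm{(\sqrt\rho\,u,F)(t)}_{L^2}^2+2\int_0^t\norm{(\nabla u,j)}_{L^2}^2\,dt'\le\norm{(\sqrt{\rho_0}\,u_0,F_0)}_{L^2}^2 .
\end{equation}

\subsection{Overview of previous results}

Both classical reductions of \eqref{NSM} are well posed at very low regularity. When $\rho\equiv1$, Masmoudi \cite{M} proved global existence and uniqueness for $u_0\in L^2$ and $F_0\in H^s$, for every $s\in(0,1)$. Ars\'enio and Gallagher \cite{AG} later obtained bounds which are uniform in the speed of light. We refer to \cite{HIS} for a recent account of the homogeneous system.

When $F\equiv0$, one recovers the inhomogeneous Navier--Stokes equations, whose weak solutions are studied in \cite{L}. Their uniqueness for merely bounded densities was established under successively weaker assumptions on the velocity, notably in \cite{DM,PZZ,DW}. Hao, Shao, Wei and Zhang \cite{HSWZ} finally reached all $u_0\in L^2$ in the absence of vacuum; see also \cite{Sk}. The non-uniqueness result of Li \cite{Li} concerns unbounded densities and solutions without an energy inequality.

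The full system was studied by Ars\'enio, Houamed and Said-Houari \cite[Theorem 1.1]{AHS}. They construct a global Leray solution when $\norm{\rho_0-1}_{L^\infty}$ is small and
\begin{equation}\label{AHSclass}
u_0\in\dot B^{-1+\frac2q}_{q,1},\qquad F_0\in H^s,\qquad 1<q<2,\qquad 2-\tfrac2q\le s<1,
\end{equation}
and they prove its uniqueness if $s>\frac12$. They leave the optimality of the value $\frac12$ open, observing that it comes from the need for a Lipschitz velocity field.

\subsection{Aims and main results}

The results on the two reduced systems suggest that uniqueness should hold for all $s>0$, whereas the analysis of \cite{AHS} points to $s=\frac12$. Our purpose is to show that the correct value is $\frac14$.

\begin{theorem}[Uniqueness]\label{thm:1}
Let $s>\frac14$. There is $\varepsilon_0>0$, depending only on $s$, such that, for all data satisfying
\[
\norm{\rho_0-1}_{L^\infty}\le\varepsilon_0,\qquad u_0\in L^2(\R^2),\qquad F_0\in H^s(\R^2),
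\]
the system \eqref{NSM} has exactly one global weak solution. It is a Leray solution.
\end{theorem}

The next theorem is the main result of the paper.

\begin{theorem}[Non-uniqueness]\label{thm:2}
Let $0\le s<\frac14$ and $0<\alpha<1$. There is $q\in(1,2)$ such that, for every $\varepsilon_0>0$, one can find initial data with $E_0=0$, $u_0,B_0\in C^\infty(\R^2)$ and
\[
\norm{\rho_0-1}_{C^\alpha}+\norm{u_0}_{L^2\cap W^{1,q}}+\norm{B_0}_{H^s}\le\varepsilon_0,
\]
for which \eqref{NSM} has two global Leray solutions whose velocities differ on every time interval $(0,t)$. Both solutions satisfy \eqref{energy} with equality, and
\[
\partial_tu,\ \nabla^2u\in L^2_{\rm loc}(\R^+;L^q),\qquad F\in L^\infty_{\rm loc}(\R^+;H^s).
\]
\end{theorem}

\begin{remark}
The data that we construct satisfy \eqref{AHSclass}. Thus uniqueness fails within the range of the existence theorem of \cite{AHS} and, a fortiori, in the energy space. The failure is due to the coupling: for the same $u_0$, replacing $\rho_0$ by $1$ or $B_0$ by $0$ brings us back to the uniqueness theorems of \cite{M} and \cite{HSWZ}.
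\end{remark}

\begin{remark}
Besides lowering the regularity of the field, Theorem \ref{thm:1} removes the Besov condition on $u_0$, and it does not require the competing solution to satisfy \eqref{energy}.
\end{remark}

\begin{remark}
We do not treat the endpoint $s=\frac14$, large variations of the density, the solenoidal Ohm's law, or uniformity in the speed of light. The counterexample uses the third component of the velocity in an essential way, and its small scales are located at points which tend to infinity.
\end{remark}

\subsection{Challenges and strategy of proof}

\subsubsection*{Uniqueness}
For $s\le\frac12$, Sobolev embeddings no longer give a Lipschitz velocity field. We replace them by dispersive estimates for Maxwell's equations, which prevent $|F|^2$ from concentrating on small discs for a long time. The interaction with the rough density is controlled through the regularity in time of products of waves. As in \cite{PZZ,DW,HSWZ}, the estimates carry time weights and, as in \cite{HSWZ}, we do not need $\nabla u\in L^1L^\infty$ up to $t=0$.

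An energy estimate on the difference of two solutions would require the gradient of the acceleration, which we do not control. Instead, we measure this difference in $L^2_tL^p_x$, by duality, and we use Lagrangian coordinates (compare with \cite{DM}) in the inertial term only.

\subsubsection*{Non-uniqueness}
A vertical velocity $Ue_3$ produces the horizontal Lorentz force $UB_3B_h$. On a length scale $\ell$, the magnetic field is essentially frozen during times slightly shorter than $\ell$. Over such times, a velocity $U$ almost as large as $\ell^{-1/2}$ can be sustained with small energy. The resulting horizontal flow has size $U\norm{B}_{L^2}^2\approx\ell^{2s-\frac12}$. Therefore, exactly when $s<\frac14$, it can move particles over distances much larger than $\ell$.

We use this flow to send a small blob of fluid through a sequence of sinusoidal shears, a mixing device which goes back to \cite{P}. Small displacements of the blob are then multiplied by an arbitrarily large power of $\ell^{-1}$. If the density in the blob is suitably chosen, this shifts its center of mass. The pressure responds with a dipole field, which slightly displaces a second, larger blob located far away. That displacement is amplified in its turn, and so on. The suitable density depends on the two solutions, and it is found by Schauder's theorem. With a chain of $N$ blobs, a perturbation of the data which vanishes as $N\to\infty$ has an effect of fixed size.

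The principle that instability at arbitrarily small scales leads to non-uniqueness underlies \cite{JS,ABC}, and cascades along a sequence of scales appear in \cite{CP,CDP,HQSZ}. Here the instability is Lagrangian, and the Reynolds number is small at every scale.

Theorem \ref{thm:1} is proved in Sections \ref{sec:2}--\ref{sec:4}, and Theorem \ref{thm:2} in Sections \ref{sec:5} and \ref{sec:6}.

\subsection{Notation}
We write $u=(u_h,u_3)$ and
\[
a\bydef\rho-1,\qquad f\bydef j\times B,\qquad\dot u\bydef\partial_tu+u\cdot\nabla u.
\]
Maxwell's equations read $\partial_tF+\mathcal LF=-(j,0)$, with $\mathcal L$ skew-adjoint. Leray's projector $\PP$ acts as the identity on third components, and
\[
\cS g(t)\bydef\int_0^te^{(t-t')\Delta}\PP g(t')\,dt'.
\]
We set $L^k_tX=L^k(0,t;X)$ and, on a given time interval,
\[
\norm w_{\cX_r}\bydef\norm w_{L^2W^{2,r}}+\norm{\partial_tw}_{L^2L^r}+\norm w_{L^\infty B^1_{r,2}} .
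\]
The same norm on a disc $D$ is denoted by $\cX_r(D)$. The disc of center $x$ and radius $R$ is $D(x,R)$, and $D_x=D(x,1)$. Subscripts $\mu,\lambda\in2^{\mathbb N}$ denote inhomogeneous Littlewood--Paley pieces, $M$ is the maximal function and $\jb z=1+|z|$.

By \cite{DL}, the velocity of a weak solution has a measure-preserving flow which transports $\rho$. In particular, $\norm{a(t)}_{L^\infty}=\norm{a_0}_{L^\infty}$. The linear estimates that we use are collected in the appendices.

\section{A priori estimates and existence of global solutions}\label{sec:2}

\subsection{Regularity of electromagnetic fields}
The product law $\norm{uB}_{H^s}\lesssim\norm u_{L^\infty\cap H^1}\norm B_{H^s}$ gives the classical bound (see \cite{AG})
\begin{equation}\label{Hs}
\norm{F(t)}_{H^s}\le\norm{F_0}_{H^s}\exp\big(C\norm u_{L^1_t(L^\infty\cap H^1)}\big),\qquad0\le s<1 .
\end{equation}
For a general weak solution we use instead an estimate with loss of regularity, in the spirit of \cite[Section 3.3]{BCD}.

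\begin{lemma}\label{lem:loss}
Let $0<s'<s<\frac12$. Every weak solution with $F_0\in H^s$ satisfies
\[
\norm F_{L^\infty_tH^{s'}}+\norm j_{L^2_tH^{s'}}\le C\big(s,s',t,\norm u_{L^2_tH^1}\big)\norm{F_0}_{H^s}.
\]
\end{lemma}

\begin{proof}
Set $m(\mu,\lambda)=\min(\mu/\lambda,\lambda/\mu)$. We have
\[
\norm{(u\times B)_\lambda}_{L^2}\lesssim\sqrt{\log2\lambda}\,\norm u_{H^1}\sum_\mu m(\mu,\lambda)\norm{B_\mu}_{L^2}.
\]
Indeed, if $\mu\simeq\lambda$, only frequencies $\lesssim\lambda$ of $u$ contribute, and their sum is bounded by $\sqrt{\log2\lambda}\,\norm u_{H^1}$. Otherwise, $u$ has frequency comparable to $\max(\mu,\lambda)$ and Bernstein's inequality applies. Hence the finite quantities $d_\lambda=\sum_\mu m(\mu,\lambda)^{1/2}\norm{F_\mu}_{L^2}$ satisfy
\[
d_\lambda(t)\le d_\lambda(0)+C\sqrt{\log2\lambda}\int_0^t(1+\norm u_{H^1})\,d_\lambda\,dt'.
\]
Gr\"onwall's lemma gives $d_\lambda\lesssim\lambda^{-s}e^{C\sqrt{\log2\lambda}}\norm{F_0}_{H^s}$, and both bounds follow.
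\end{proof}

\subsection{Regularity of velocity fields}
Given a weak solution, we introduce the linear operator
\[
\mathcal Tw\bydef-\partial_t\cS(aw)-\cS\div(\rho u\otimes w).
\]
The momentum equation states that $w=u$ solves
\begin{equation}\label{mild}
w=e^{t\Delta}\PP(\rho_0u_0)+\cS f+\mathcal Tw .
\end{equation}
By \eqref{LpLq} and \eqref{MR},
\begin{equation}\label{T4}
\norm{\mathcal Tw}_{L^4L^4}\lesssim\big(\norm{a_0}_{L^\infty}+\norm u_{L^4L^4}\big)\norm w_{L^4L^4}.
\end{equation}
If $\partial_tw$ and $u\cdot\nabla w$ belong to $L^2L^r$, the continuity equation also gives
\begin{equation}\label{Tstrong}
\mathcal Tw=-e^{t\Delta}\PP(a_0w(0))-\cS(a\partial_tw+\rho u\cdot\nabla w).
\end{equation}

\begin{lemma}\label{lem:X}
Let $1<r\le4$ and let $\norm{a_0}_{L^\infty}$ be small, depending on $r$. A weak solution with $u_0\in B^1_{r,2}$ and $f\in L^2_tL^r$ satisfies $u\in\cX_r$ on $[0,t]$. If $t\le1$ and $\norm u_{L^4_tL^4}$ is small, then $\norm u_{\cX_r}\lesssim\norm{u_0}_{B^1_{r,2}}+\norm f_{L^2_tL^r}$.
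\end{lemma}

\begin{proof}
After subdividing the time interval, we may assume that $t\le1$ and that $\norm u_{L^4L^4}$ is small. By \eqref{Tstrong}, \eqref{MR} and \eqref{conv}, the right-hand side of \eqref{mild} is a contraction on $\{w\in\cX_r:w(0)=u_0\}$. Its fixed point belongs to $L^4L^4$, so it equals $u$ by \eqref{T4}.
\end{proof}

\subsection{Proof of existence of solutions}

\begin{lemma}\label{lem:comp}
Let $s>0$. Consider Leray solutions with $\norm{a_0^n}_{L^\infty}\le\frac12$, whose data converge in $L^\infty\times L^2\times H^s$. Then a subsequence converges in $L^2_{\rm loc}(\R^+\times\R^2)$ to a Leray solution with the limiting data.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:loss}, $F^n$ is bounded in $L^\infty_{\rm loc}H^{s'}$ for some $s'>0$. It is therefore compact in $L^2_{\rm loc}$, by the Aubin--Lions lemma. Moreover, $f^n$ is bounded in $L^2_{\rm loc}H^{-1}$. The compactness theorem of Lions \cite[Section 2.3]{L} gives the strong local convergence of $\rho^n$ and $u^n$. Since $j^n$ converges weakly in $L^2$, all products pass to the limit. Finally, \eqref{energy} is preserved by lower semicontinuity.
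\end{proof}

For small $\norm{a_0}_{L^\infty}$ and smooth compactly supported $(u_0,F_0)$, a Leray solution is provided by the result of \cite{AHS} recalled in \eqref{AHSclass}. By density, Lemma \ref{lem:comp} extends this to all $(u_0,F_0)\in L^2\times H^s$, with $s>0$.

\section{Time-weighted estimates and Lipschitz bound on velocity field}\label{sec:3}

Consider any weak solution with data as in Theorem \ref{thm:1}. In view of Lemma \ref{lem:loss}, after decreasing $s$ we may assume that
\[
\tfrac14<s<\tfrac12,\qquad F\in L^\infty_1H^s,\qquad j\in L^2_1H^s.
\]
We fix $r\in(2,3)$ such that
\begin{equation}\label{r}
\tfrac12-\tfrac1r<s-\tfrac14 .
\end{equation}

\begin{proposition}\label{prop:lip}
If $\norm{a_0}_{L^\infty}$ is small, depending only on $r$, then, as $T\to0$,
\[
T^{1-\frac1r}\norm{\dot u}_{L^2(T,2T;L^r)}+T^{\frac12}\norm{\nabla u}_{L^2(T,2T;L^\infty)}+T^{\frac12}\norm u_{L^\infty(T,2T;L^\infty)}\longrightarrow0 .
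\]
\end{proposition}

We work on $I=[T/2,2T]$, with functions vanishing at time $T/2$, and we set
\[
\cN(w)\bydef T^{1-\frac1r}\big(\norm{\partial_tw}_{L^2L^r}+\norm{\nabla w}_{L^4L^{\bar r}}\big)+T^{\frac12}\big(\norm{\nabla w}_{L^2L^\infty}+\norm w_{L^\infty L^\infty}\big),
\]
where $\frac1{\bar r}=\frac1r-\frac14$. By \eqref{LpLq} and \eqref{MR},
\begin{equation}\label{NS}
\cN(\cS g)\lesssim T^{1-\frac1r}\norm g_{L^2L^r}.
\end{equation}
Let $\vartheta(t)$ be a smooth cutoff which vanishes for $t\le T/2$ and equals $1$ for $t\ge T$, with $|\vartheta'|\lesssim T^{-1}$.

\subsection{Estimates on the Lorentz force}
We split $E=\PP E+E^\nabla$. The pair $(\PP E,B)$ solves Maxwell's equations with the source $\PP j$. By Duhamel's formula, its dyadic pieces obey the bounds of Lemma \ref{lem:wave}, with $\lambda^{-s}$ in place of $\norm\phi_{L^2}$. The part $E^\nabla$ does not propagate, for $\partial_tE^\nabla=-(j-\PP j)$. In the next two lemmas, constants depend on the norms of $F$ and $j$.

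\begin{lemma}\label{lem:static}
It holds that $E^\nabla\times B\in L^2_1L^r$.
\end{lemma}

\begin{proof}
We claim that $\norm{E^\nabla_\mu B_\lambda}_{L^2L^2}\lesssim\min(\mu,\lambda)^{1/2}(\mu\lambda)^{-s}$. Suppose that $\lambda\le\mu$. Integrating the equation for $E^\nabla$ gives $\norm{E_\mu^\nabla}_{L^2_xL^\infty_t}\lesssim\mu^{-s}$, while \eqref{LED} with $R=\lambda^{-1}$ gives $\norm{B_\lambda}_{L^\infty_xL^2_t}\lesssim\lambda^{\frac12-s}$. If $\mu<\lambda$, we tile the plane by squares $\mathsf Q$ of side $\mu^{-1}$. The local Bernstein inequality and \eqref{LED} yield
\[
\sum_{\mathsf Q}\norm{E^\nabla_\mu}^2_{L^\infty_1L^\infty(\mathsf Q)}\lesssim\mu^{2-2s},\qquad\sup_{\mathsf Q}\norm{B_\lambda}^2_{L^2_1L^2(\mathsf Q)}\lesssim\mu^{-1}\lambda^{-2s}.
\]
This proves the claim. Passing from $L^2$ to $L^r$ costs a factor $\max(\mu,\lambda)^{1-\frac2r}$, and the resulting series converges by \eqref{r}.
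\end{proof}

\begin{lemma}\label{lem:quad}
Let $\Phi,\Psi$ be components of $(\PP E,B)$ and let $z$ be a scalar function. There is $\delta>0$ such that, for $i=1,2,3$,
\[
\cN\big(\cS(z\Phi\Psi e_i)\big)\lesssim T^\delta\cN(z),\qquad\cN\big(\cS(\vartheta\Phi\Psi e_i)\big)\lesssim T^\delta.
\]
\end{lemma}

\begin{proof}
We omit $e_i$, and we assume that either $\cN(z)=1$ or $z=\vartheta$. By Sobolev embedding, $z\Phi\Psi$ is $O(T^{-1/2})$ in $L^\infty L^{1/(1-s)}$. Together with \eqref{LpLq} and \eqref{r}, this bounds the second and fourth terms of $\cN$ by $T^s$.

\emph{The Lipschitz norm.} Summing \eqref{Str} over $\lambda$ gives, for $R\le1$,
\[
\big\Vert\sup_x\norm\Phi_{L^2(D(x,R))}\big\Vert_{L^4(0,1)}\lesssim R^{\frac14+s}.
\]
Let $0<\delta<s-\frac14$. Summing over dyadic radii, we find $\mathsf m\in L^4(0,1)$ such that $\norm{(\Phi,\Psi)(t)}_{L^2(D(x,R))}\le R^{\frac12+\delta}\mathsf m(t)$ for all $x$ and all $R>0$. Consequently,
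\[
\int\frac{|\Phi\Psi|(t',y)}{(\sqrt{t-t'}+|x-y|)^3}\,dy\lesssim(t-t')^{-1+\delta}\,\mathsf m(t')^2 .
\]
By \eqref{kernel} and Young's inequality, $\norm{\nabla\cS(z\Phi\Psi)}_{L^2L^\infty}\lesssim T^{\delta-\frac12}$.

\emph{The time derivative.} By symmetry, it suffices to sum the contributions of $h=z\Phi_\mu\Psi_\lambda$ over $\mu\le\lambda$. Bernstein's inequality gives $\norm h_{L^2L^r}\lesssim\lambda^{2-\frac2r}(\mu\lambda)^{-s}$. By \eqref{NS}, the frequencies $\lambda\le T^{-1/4}$ therefore contribute a positive power of $T$.

For the other frequencies, we use $\norm{\partial_t\Phi_\mu}_{L^2L^2}\lesssim\mu^{1-s}$ and $\norm{\Phi_\mu\Psi_\lambda}_{L^{r'}}\lesssim\lambda^{\frac2r}(\mu\lambda)^{-s}$ to obtain
\[
\norm h_{L^2L^1}\lesssim(\mu\lambda)^{-s},\qquad\norm{\partial_th}_{L^2L^1}\lesssim T^{-1+\frac1r}\lambda(\mu\lambda)^{-s}.
\]
We split $h$ at a frequency $\nu$. On the low part $h_{\le\nu}$ we use \eqref{MR}, and on the high part we commute $\partial_t$ with $\cS$. This gives
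\[
\norm{\partial_t\cS h}_{L^2L^r}\lesssim\nu^{2-\frac2r}\norm{h_{\le\nu}}_{L^2L^1}+\nu^{-\frac2r}\norm{\partial_th}_{L^2L^1}.
\]
If $\mu\ge\lambda/16$, we take $\nu=\sqrt\lambda$ and find the bound $T^{-1+\frac1r}\lambda^{1-\frac1r-2s}$. If $\mu<\lambda/16$, we take $\nu=\lambda/100$. Then only frequencies $\gtrsim\lambda$ of $z$ contribute to $h_{\le\nu}$, so that
\[
\norm{h_{\le\nu}}_{L^2L^1}\lesssim\lambda^{-1}\norm{\nabla z}_{L^2L^\infty}(\mu\lambda)^{-s},
\]
and we find the bound $T^{-1+\frac1r}\lambda^{1-\frac2r-s}\mu^{-s}$. Both powers of $\lambda$ are negative, by \eqref{r}. Summing over $\lambda>T^{-1/4}$ completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lip}}
The function $w=\vartheta u$ solves the linear equation
\[
w=\cS\big(\rho\vartheta'u+\vartheta E\times B\big)+\cS\big((w\times B)\times B\big)+\mathcal Tw .
\]
The first term tends to zero in the norm $\cN$ as $T\to0$. This follows from \eqref{NS}, the two preceding lemmas and the Gagliardo--Nirenberg inequality
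\[
T^{-\frac1r}\norm u_{L^2(I;L^r)}\lesssim\norm u_{L^\infty L^2}^{\frac2r}\norm{\nabla u}_{L^2(I;L^2)}^{1-\frac2r}.
\]
By \eqref{Tstrong}, \eqref{NS} and Lemma \ref{lem:quad}, the other two terms define an operator whose norm for $\cN$ is at most $C_r\norm{a_0}_{L^\infty}+o(1)$. Hence the equation has a solution with $\cN(w)=o(1)$, and this solution belongs to $L^4L^4$.

The same operator is a contraction on $L^4L^4$, by \eqref{T4} and
\[
\norm{\cS((w\times B)\times B)}_{L^4L^4}\lesssim T^{\frac14}\norm w_{L^4L^4}\norm B^2_{L^\infty L^{8/3}} .
\]
The solution just found is therefore $\vartheta u$. Since $\norm{u\cdot\nabla w}_{L^2L^r}\le\norm u_{L^4L^4}\norm{\nabla w}_{L^4L^{\bar r}}$, the proposition follows.\qed

\section{Stability and uniqueness}\label{sec:4}

\subsection{The difference of two solutions}
Consider two solutions, indexed by $i=1,2$, with the same $u_0$ and $F_0$. Write $\delta u=u^1-u^2$, and similarly for the other unknowns. Then
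\begin{equation}\label{diff}
\delta u=-\cS\div(u^1\otimes\delta u+\delta u\otimes u^2)+\cS\,\delta f-\cS g,\qquad g\bydef a^1\dot u^1-a^2\dot u^2 .
\end{equation}
If $u^2\in L^1L^\infty$, Ohm's law and the $L^2$ estimate for Maxwell's equations give
\begin{equation}\label{df}
\begin{aligned}
|\delta f|&\lesssim|\delta u||B^1|^2+(1+|u^2|)(|F^1|+|F^2|)|\delta F|,\\
\norm{\delta F(t)}_{L^2}&\lesssim\norm{\delta u\times B^1}_{L^1_tL^2}.
\end{aligned}
\end{equation}

We estimate $\cS g$ by duality. For $\psi\in C_c^\infty((0,t)\times\R^2)$, we have $\iint\cS g\cdot\psi=\iint g\cdot\phi$, where
\begin{equation}\label{phi}
\phi(t')=\int_{t'}^te^{(t''-t')\Delta}\PP\psi(t'')\,dt'',\qquad\norm\phi_{\cX_{p'}}\lesssim\norm\psi_{L^2L^{p'}} .
\end{equation}
Suppose that $a^1$ and $a^2$ are the images of the same function $b(y)$ under measure-preserving families $Y^i(t,y)$ of trajectories of $u^i_h$. Set
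\[
\xi\bydef Y^1-Y^2,\qquad v^i\bydef u^i(t,Y^i),
\]
and suppose that $\delta v(0)=0$. Then
\begin{equation}\label{dv}
\partial_t\xi=\delta v_h,\qquad|\delta v|\le|\delta u(Y^1)|+\norm{\nabla u^2}_{L^\infty}|\xi| .
\end{equation}
For any $\phi$ which vanishes at the final time, we write
\[
\iint g\cdot\phi=\iint b\,\partial_t\delta v\cdot\phi(Y^1)+\iint b\,\dot u^2(Y^2)\cdot\big(\phi(Y^1)-\phi(Y^2)\big).
\]
We integrate the first term by parts in time. In the second one, as in \cite{CDL}, we bound the increment of $\phi$ by the maximal function of its gradient. This gives
\begin{equation}\label{lagr}
\begin{aligned}
\Big|\iint g\cdot\phi\Big|\lesssim{}&\iint|b|\,|\delta v|\,|\partial_t\phi+u^1\cdot\nabla\phi|(Y^1)\\
&+\iint|b|\,|\xi|\,|\dot u^2(Y^2)|\,\big(M\nabla\phi(Y^1)+M\nabla\phi(Y^2)\big).
\end{aligned}
\end{equation}

\subsection{Proof of Theorem \ref{thm:1}}
Existence was shown in Section \ref{sec:2}. Consider two weak solutions with the same data. Proposition \ref{prop:lip} applies to both. We let $Y^i$ be their flows and $b=a_0$.

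Since $\dot u^i$ need not be integrable at time zero, we first perform the preceding computation on $(t_0,t)$. The boundary terms at $t_0$ add up to
\[
\int(\rho^1u^1-\rho^2u^2)\cdot\phi\,dx-\int a_0v^2\cdot\big(\phi(Y^1)-\phi(Y^2)\big)\,dy .
\]
They vanish as $t_0\to0$, because $\PP(\rho^iu^i)$ is weakly continuous in $L^2$, $\phi$ is divergence free and Lipschitz, and $\norm{\xi(t_0)}_{L^2}\lesssim t_0$. We may thus use \eqref{diff} and \eqref{lagr} on $(0,t)$.

Take $p=8$ and set
\[
\cD=\cD(t)\bydef\sup_{0<t'\le t}(t')^{-\frac18}\norm{(\delta u,\delta v)}_{L^2_{t'}L^8},
\]
which is finite by the Gagliardo--Nirenberg inequality. Below, $o(1)$ refers to $t\to0$. We have $\norm{u^2(t)}_{L^\infty}\lesssim t^{-1/2}$ and $B^1\in L^\infty L^{8/3}$, so \eqref{df} and \eqref{dv} give
\[
\norm{\xi(t)}_{L^8}+\norm{\delta F(t)}_{L^2}\lesssim t^{\frac58}\cD .
\]
The two terms in the bound on $\delta f$ are then $O(t^{1/8}\cD)$ in $L^2_tL^{8/7}$ and in $L^2_tL^1$, respectively. Furthermore, $u^i\otimes\delta u$ is $o(1)t^{1/8}\cD$ in $L^{4/3}_tL^{8/3}$. By \eqref{LpLq}, the first two terms of \eqref{diff} are $o(1)t^{1/8}\cD$ in $L^2_tL^8$.

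Let $\norm\psi_{L^2L^{8/7}}=1$. By \eqref{conv}, the first term in \eqref{lagr} is at most $C\norm{a_0}_{L^\infty}t^{1/8}\cD$, where $C$ is universal for small $t$. For the second term, we set $\frac1{r_1}=\frac78-\frac1r$ and sum over $T=2^{-k}t$, $k\ge1$. By \eqref{interp} and Proposition \ref{prop:lip}, it is controlled by
\[
\sum_TT^{\frac58}\cD\,\norm{\dot u^2}_{L^2(T,2T;L^r)}\,T^{\frac12-\frac1r}\norm{\nabla\phi}_{L^rL^{r_1}}=o(1)\,t^{\frac18}\cD .
\]
The same dyadic summation in \eqref{dv} shows that $\norm{\delta v}_{L^2_tL^8}\le\norm{\delta u}_{L^2_tL^8}+o(1)t^{1/8}\cD$. Altogether,
\[
\cD\le\big(C\norm{a_0}_{L^\infty}+o(1)\big)\cD .
\]
Hence the velocities, the flows, the densities and the fields coincide for small times.

Finally, $\rho$, $\PP(\rho u)$ and $F$ are weakly continuous in time. If the solutions agree on $[0,t_0)$, they have the same data at $t_0$. By Lemma \ref{lem:loss}, the argument can be restarted there with the same $s$ and $r$. The solutions therefore agree for all times.\qed

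\section{Construction of an amplifier}\label{sec:5}

From now on, implicit constants may depend on an integer $n$, the number of shears. \emph{Exponents denoted by $C$ are absolute and, in particular, independent of $n$.} We fix a smooth function $0\le\chi\le1$ which equals $1$ on $D(0,1)$ and is supported in $D(0,2)$.

\subsection{A sequence of shears}
We work here in dimensionless variables $(\theta,y)$. Given $S\gg1$, set
\[
\Lambda=S^{10},\qquad\Omega=D(0,\Lambda S^4),\qquad\mathsf y(\theta)=\Lambda\big(\theta,\tfrac12\theta^2\big),\qquad\sigma_k=1+\tfrac kn .
\]
Given a steady field $W$, we say that a planar divergence-free field $V$ is \emph{admissible} if
\begin{equation}\label{adm}
\norm{V-\Lambda(1,\theta)-W}_{L^1(0,S^2;W^{1,\infty}(\Omega))}\le\Lambda^{-1}.
\end{equation}
The drift $\Lambda(1,\theta)$ carries particles along the parabola $\mathsf y$, on which we place $n$ obstacles.

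\begin{lemma}\label{lem:amp}
For $S$ large, depending on $n$, there is a smooth divergence-free field $W$, supported in $D(0,4\Lambda)$, with $\norm W_{C^8}\le S^C$ and the following properties. Let $V^1,V^2$ be admissible, let $Y^i$ be a trajectory of $V^i$ starting in $D(0,\frac32)$, and set
\[
\xi=Y^1-Y^2,\qquad\zeta(\theta)=\int_1^\theta|V^1-V^2|(\theta',Y^2)\,d\theta'.
\]
\begin{enumerate}
\item[(i)] We have $|Y^i-\mathsf y|\le2$ on $[0,S^2]$. If $\theta\notin[1,2]$, then $W$ vanishes on $D(\mathsf y(\theta),3)$.
\item[(ii)] For $1\le k\le n$, we have $\sup_{[\sigma_{k-1},\sigma_k]}|\xi|\lesssim S|\xi(\sigma_{k-1})|+S^2\zeta(\sigma_k)$.
\item[(iii)] There is a set $\mathcal G\subset D(0,\frac12)$ of measure at least $\frac12$, depending only on $V^2$, with the following property. Suppose that $Y^2(0)\in\mathcal G$ and that, for some $\bar\xi\neq0$ with $\bar\xi_1\le0\le\bar\xi_2$,
\[
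|\bar\xi|\le S^{-n-2},\qquad|\xi(1)-\bar\xi|\le S^{-1}|\bar\xi|,\qquad\zeta(\sigma_k)\le S^{k-4}|\bar\xi|\quad(1\le k\le n).
\]
Then the two coordinates of $\xi(2)$ have the same sign, and both have modulus $\gtrsim S^n|\bar\xi|$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{One obstacle.} Let $c_0=\frac1{100n}$. Let $G(h)$ be the product of $c_0S^{-1}\cos(Sh)$ with a fixed cutoff which equals $1$ on $[-3,3]$ and is supported in $(-4,4)$. Then $|G'|\le2c_0$. Fix $\chi_0\in C_c^\infty(-1,1)$ with $0\le\chi_0\le1$ and $\int\chi_0=1$. We define $\Psi(y)$ implicitly by
\[
y_2=\Psi+\chi_0(y_1)G(\Psi),
\]
and we set
\[
w=(\partial_2\Psi,-\partial_1\Psi),\qquad\Phi(y)=\Big(y_1+G'(\Psi)\int_{-\infty}^{y_1}\chi_0,\ \Psi\Big).
\]
The field $w$ equals $e_1$ outside $[-1,1]\times[-4,4]$. Since $w_1=(1+\chi_0G'(\Psi))^{-1}$, we have $w\cdot\nabla\Phi=e_1$. Moreover, $\Phi$ is an area-preserving diffeomorphism with
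\[
|\Phi(y)-y|\le3c_0,\qquad|\nabla\Phi|+|\nabla\Phi^{-1}|\lesssim S,\qquad|\nabla^2\Phi|\lesssim S^2 .
\]
It is the identity for $y_1\le-1$, and it equals $(y_1-c_0\sin(Sy_2),y_2)$ for $y_1\ge1$ and $|y_2|\le3$.

\emph{The field $W$.} Let $\theta_k=\sigma_k-\frac1{2n}$ and write $\mathsf y'(\theta_k)=\Lambda_k\omega_k$ with $|\omega_k|=1$ and $\Lambda_k>0$. In the frame with origin $\mathsf y(\theta_k)$ and axes $(\omega_k,\omega_k^\perp)$, let $W_k=\Lambda_k(w-e_1)$. We set $W=\sum_kW_k$. The support of $W_k$ meets $D(\mathsf y(\theta),3)$ only when $\theta$ belongs to $I_k=[\theta_k-\frac{10}\Lambda,\theta_k+\frac{10}\Lambda]$.

\emph{Crossing an obstacle.} As long as $|Y^i-\mathsf y|\le2$, the vector $Y^i-\mathsf y$ varies by at most $\Lambda^{-1}$ outside the intervals $I_k$. On $I_k$, in the above frame, $V^i$ differs from $\Lambda_kw$ near $\mathsf y(\theta)$ by $O(\Lambda^{-1})$ in $L^1W^{1,\infty}$. Hence
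\[
Z^i=\Phi(Y^i)-\Lambda_k(\theta-\theta_k)e_1
\]
varies by $O(S/\Lambda)$. Each crossing therefore moves $Y^i-\mathsf y$ by at most $4c_0$, which proves (i).

Next, we regard $Y^2$ as a trajectory of $V^1$ with the forcing $(V^2-V^1)(Y^2)$. In the variable $Z$, the time integral of the Lipschitz constant of the vector field is $O(S^3/\Lambda)$. Write $\xi_k=\xi(\sigma_k)$ and $\zeta_k=\zeta(\sigma_k)$. Gr\"onwall's lemma gives, on $I_k$,
\[
Z^1-Z^2=\xi_{k-1}+O\big(S^{-7}|\xi_{k-1}|+S\zeta_k\big).
\]
This proves (ii). At the end of $I_k$, we use the explicit form of $\Phi$ and the mean value theorem to obtain
\begin{equation}\label{rec}
\begin{gathered}
\xi_k=A_k(\xi_{k-1}\cdot\omega_k^\perp)\,\omega_k+O\big(|\xi_{k-1}|+S^2\zeta_k\big),\\
A_k=c_0S\cos\big(Sh_k+O(S|\xi_{k-1}|+S^2\zeta_k)\big),
\end{gathered}
\end{equation}
where $h_k$ is the second coordinate of $Y^2$ at that time.

\emph{Proof of (iii).} In a disc of radius $2$, the set $\{|\cos(Sy_2)|\le c_1\}$ has measure $O(c_1)$. The flow of $V^2$ preserves measure. Hence, for $c_1$ small depending on $n$, the set $\mathcal G$ of starting points in $D(0,\frac12)$ such that $|\cos(Sh_k)|>c_1$ for all $k$ has measure at least $\frac12$.

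Under the assumptions of (iii), part (ii) gives $|\xi_k|\lesssim S^k|\bar\xi|$. Therefore $|A_k|\simeq S$, and the error in the first line of \eqref{rec} is $O(S^{k-1}|\bar\xi|)$. Since $|\bar\xi\cdot\omega_1^\perp|\gtrsim|\bar\xi|$ and $|\omega_{k-1}\cdot\omega_k^\perp|\gtrsim1$, an induction shows that
\[
\xi_k=r_k\omega_k+O(S^{k-1}|\bar\xi|),\qquad|r_k|\simeq S^k|\bar\xi| .
\]
The slope of $\omega_n$ lies between $1$ and $2$, which completes the proof.
\end{proof}

\subsection{Realization by the Lorentz force}
In order to prove Theorem \ref{thm:2}, we may increase $s$ and assume that
\[
s=\tfrac14-2\gamma,\qquad0<\gamma<\tfrac1{100}.\qquad\text{We set}\qquad\tfrac1q=1-\gamma,\qquad p=\tfrac4\gamma .
\]
We then choose $\epsilon\ll\gamma$ and $\beta\ll\epsilon$, with $\alpha(1+\beta)<1$. For a small length $\ell$, we define
\[
S=\ell^{-\beta},\qquad\tau=\ell^{1+\epsilon},\qquad U=\ell^{-\frac12+2\gamma}.
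\]
We write $A\lessapprox A'$ for $A\le\ell^{-C\epsilon}A'$. With $W$ from Lemma \ref{lem:amp} and $\nabla^\perp=(\partial_2,-\partial_1,0)$, the data of the amplifier are $E_0^\ell=0$ and
\begin{align*}
u_0^\ell&=U\chi\Big(\frac x{\sqrt\ell}\Big)e_3+\Lambda\ell^{-\epsilon}\,\nabla^\perp\Big[\chi\Big(\frac x{\sqrt\ell}\Big)\Big(x_2-\frac{x_1^3}{6\tau}\Big)\Big],\\
B_0^\ell&=U^{-\frac12}\ell^{-1-\frac\epsilon2}\Big(-(\Delta W)\Big(\frac x\ell\Big),\ \chi\Big(\frac x{4\Lambda\ell}\Big)\Big).
\end{align*}
By scaling, $\norm{u_0^\ell}_{W^{1,q}}\lesssim\ell^\gamma$ and $\norm{B_0^\ell}_{H^s}\lessapprox\ell^{\frac14-\gamma-s}$. Hence
\begin{equation}\label{small}
\norm{u_0^\ell}_{W^{1,q}}+\norm{B_0^\ell}_{H^s}\le\ell^{\frac\gamma2}.
\end{equation}
This is where the condition $s<\frac14$ is used. Note that $u_0^\ell$ does not depend on $x_2$ in $D(0,\sqrt\ell)$.

\begin{lemma}\label{lem:device}
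For small $\ell$, the solution $(\bar u,\bar F)$ of \eqref{NSM} with these data and $\rho\equiv1$ has the following properties. The field $V(\theta,y)=\ell^\epsilon\bar u_h(\tau\theta,\ell y)$ satisfies \eqref{adm} with $\ell^{\epsilon/2}$ in place of $\Lambda^{-1}$, and
\[
\norm{\partial_t\bar u+\bar u\cdot\nabla\bar u}_{L^2(\tau/2,S^2\tau;L^\infty(\ell\Omega))}\lessapprox\ell^{-\frac12}.
\]
\end{lemma}

\begin{proof}
We measure both time and space in units of $\ell$, so that the time interval becomes $J=[0,S^2\ell^\epsilon]\subset[0,\ell^{\epsilon/2}]$. We write
\[
\bar u=U\mathsf u\,e_3+w,\qquad\mathsf u=e^{(t/\ell)\Delta}\chi(\sqrt\ell\,\cdot),\qquad\bar F=U^{-\frac12}\ell^{-1}\mathsf F,\qquad\mathsf F=(\mathsf E,\mathsf B).
\]
All derivatives of $\mathsf u$ in time and space are bounded. On $J\times\Omega$, the function $\mathsf u-1$ and its derivatives are smaller than any power of $\ell$, by Gaussian decay. The equations become
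\begin{gather*}
\ell\partial_tw-\Delta w+\nabla\Pi=\mathsf u\,(e_3\times\mathsf B)\times\mathsf B+\mathcal R,\\
\mathcal R=U^{-1}(\mathsf E+w\times\mathsf B)\times\mathsf B-\ell\div(w\otimes w)-\ell U\div(\mathsf uw)e_3,\\
\partial_t\mathsf F+\mathcal L\mathsf F=-\ell\big(\mathsf E+(U\mathsf ue_3+w)\times\mathsf B,\,0\big).
\end{gather*}
By finite speed of propagation, $\mathsf F$ is supported in $\Omega$.

Set $\norm w_*^2=\ell\norm w_{H^3}^2+\norm{\nabla w}^2_{H^3}$, so that $\norm w_{W^{1,\infty}}\lesssim|\log\ell|\,\norm w_*$. Let $\norm\cdot_{**}$ be the dual norm for the inner product of $H^3$. Then $\norm{\div g}_{**}\le\norm g_{H^3}$, and $\norm g_{**}\le S^C\norm g_{H^3}$ if $g$ is supported in $\Omega$. The energy estimate for the Stokes operator above, with a source $g$, reads
\[
\mathcal E(w)\bydef\sqrt\ell\,\norm w_{L^\infty H^3}+\big\Vert\norm w_*\big\Vert_{L^2(J)}\lesssim\sqrt\ell\,\norm{w(0)}_{H^3}+\big\Vert\norm g_{**}\big\Vert_{L^2(J)} .
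\]
Here $\sqrt\ell\,\norm{w(0)}_{H^3}\lessapprox1$. Since $\sqrt\ell\,U=\ell^{2\gamma}$, the usual product laws give
\begin{gather*}
\big\Vert\norm{\mathcal R}_{**}\big\Vert_{L^2(J)}\lessapprox U^{-1}\big(1+\mathcal E(w)\big)\norm{\mathsf F}_{L^\infty H^3}^2+\sqrt\ell\,\mathcal E(w)^2+\ell^{2\gamma}\mathcal E(w),\\
\tfrac d{dt}\norm{\mathsf F}_{H^4}\lesssim\ell\big(U+S\norm w_*\big)\norm{\mathsf F}_{H^4}.
\end{gather*}
A continuity argument shows that the solution remains smooth on $J$, with
\[
\mathcal E(w)\lessapprox1,\qquad\norm{\mathsf F}_{L^\infty H^4}+\norm{\partial_t\mathsf F}_{L^\infty H^3}\le S^C\ell^{-\frac\epsilon2},\qquad\big\Vert\norm{\mathcal R}_{**}\big\Vert_{L^2(J)}\le\ell^\gamma .
\]

The horizontal part of $(e_3\times\mathsf B)\times\mathsf B$ is $\mathsf B_3\mathsf B_h$. It equals $-\ell^{-\epsilon}\Delta W$ initially, and it varies by at most $S^C$ in $H^3$ over $J$. The energy estimate, applied to
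\[
w'=w_h-e^{(t/\ell)\Delta}w_h(0)-\ell^{-\epsilon}W,
\]
yields $\mathcal E(w')\le S^C\ell^{\epsilon/2}$, whence $\norm{w'}_{L^1(J;W^{1,\infty})}\le S^C\ell^\epsilon$. Up to errors smaller than any power of $\ell$, we have on $\Omega$, with $t=\ell^\epsilon\theta$,
\[
e^{(t/\ell)\Delta}w_h(0)=\Lambda\ell^{-\epsilon}\big(1,\ \theta+\tfrac12\ell^{1-\epsilon}y_1^2\big).
\]
Since $\beta\ll\epsilon$, this proves the first assertion.

Finally, $z=t\partial_tw$ solves the same Stokes system with zero data. Its source is the sum of $\ell\partial_tw$ and of $t\partial_t$ applied to the previous right-hand side. The terms which contain $z$ are bounded by $\ell^\gamma\mathcal E(z)$, as in the estimate of $\mathcal R$. All the others are $\lessapprox1$, by the equation for $w$ and the bounds above. Thus $\mathcal E(z)\lessapprox1$. For $t\ge\ell^\epsilon/2$, it follows that $\norm{\partial_tw}_{L^2W^{1,\infty}}+\norm w_{L^\infty W^{1,\infty}}\lessapprox1$. Returning to the original units gives the second assertion.
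\end{proof}

\section{Instability and non-uniqueness}\label{sec:6}

\subsection{The chain of amplifiers}
For $m\ge1$, we set
\[
\ell_{m+1}=\ell_m^{1+\beta},\qquad\kappa_m=\ell_m^K,\qquad d_m=\lceil\ell_m^{-Q}\rceil,\qquad z_1=0,\qquad z_{m+1}=z_m+d_me_1 .
\]
Let $S_m$ and $\tau_m$ correspond to $\ell_m$. The $m$-th blob is $\cB_m=D(z_m,\ell_m)$, and $\kappa_m$ will bound its density contrast. The sizes of its output and of its input will be
\[
\mu_m\bydef\kappa_m\ell_m^3S_m^{-4},\qquad\eta_m\bydef\frac{\mu_{m+1}}{2\pi d_m^2}.
\]
The letter $L$ denotes exponents which depend only on $\gamma,\epsilon,\beta$. We first choose $Q$ large, depending on these exponents, and then $K\gg Q/\beta$. We have $\eta_m/\ell_m\simeq\ell_m^\nu$, where $\nu=(1+\beta)(K+3+4\beta)+2Q-1$. We adjust $K$ so that $n=\nu/\beta-\frac52$ is an integer. This defines $n$, and
\begin{equation}\label{tune}
S_m^n\eta_m\simeq S_m^{-\frac52}\ell_m .
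\end{equation}
The length $\ell_1$ is chosen last, as small as needed. Note that $2\tau_{m+1}\le\tau_m$ and $2\tau_m\le S_{m+1}^2\tau_{m+1}$.

Fix $N\ge2$. All constants below are independent of $N$ and $m$. We take $E_0=0$ and
\begin{equation}\label{data}
(u_0,B_0)=\sum_{m\le N}(u_0^{\ell_m},B_0^{\ell_m})(\cdot-z_m),\qquad|a_0|\le\sum_{m\le N}\kappa_m\mathbf 1_{D(z_m,\frac32\ell_m)} .
\end{equation}
Theorem \ref{thm:1} provides a unique solution, which we study on $[0,\frac14]$. Its energy is small, and $\norm f_{L^2L^q}\lesssim\norm j_{L^2L^2}\norm B_{L^\infty H^{2\gamma}}$. By \eqref{small}, Lemmas \ref{lem:loss} and \ref{lem:X}, and \eqref{Linf},
\begin{equation}\label{unif}
\norm u_{\cX_q}+\norm u_{L^{k_0}L^\infty}+\norm{(f,\dot u)}_{L^2L^q}\lesssim\ell_1^{\frac\gamma2},\qquad\tfrac1{k_0}=\tfrac12-\gamma .
\end{equation}
In particular, $a$ and $F$ remain supported in the discs $D(z_m,\frac12)$. A subscript $m$ on $F$, $f$ or $g$ will denote the restriction to the $m$-th disc. Each $F_m$ solves Maxwell's equations with Ohm's law by itself, so \eqref{Hs} gives
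\begin{equation}\label{Fm}
\norm{F_m}_{L^\infty H^s}\lesssim\ell_m^{\frac\gamma2},\qquad\norm{F_m}_{L^\infty H^{3/4}}+\norm{f_m}_{L^2L^4}\le\ell_m^{-L}.
\end{equation}

Below, $z$ and $z'$ range over $\mathbb Z^2$. We will use the elementary inequalities
\begin{equation}\label{sums}
\begin{gathered}
\sum_{z'}\jb{z-z'}^{-3}\jb{z'}^\theta\lesssim\jb z^\theta\qquad\text{for }\theta\in\{\tfrac12,0,-2,-3\},\\
\sum_i\jb{z-z_i}^{-2}\lesssim1,\qquad\sum_i\jb{z-z_i}^{-2}\jb{z_i-z'}^{-2}\lesssim\jb{z-z'}^{-2}.
\end{gathered}
\end{equation}
The last two hold because the $z_i$ are distinct integer points on a line.

Our first task is to show that each amplifier works as if it were alone.

\begin{lemma}\label{lem:dec}
For $m\le N$, we have $\norm u_{\cX_4(D_{z_m})}\le\ell_m^{-L}$, and the field $\ell_m^\epsilon u_h(\tau_m\theta,z_m+\ell_my)$ is admissible. Moreover,
\begin{equation}\label{acc}
\norm{a\dot u}_{L^2(\tau_m/2,S_m^2\tau_m;L^1(D_{z_m}))}\le\kappa_m\ell_m^{\frac32-C\epsilon}.
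\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:X}, $u\in\cX_4$, with a norm which depends on $N$. We use the formula
\[
u=e^{t\Delta}u_0+\cS(f-\rho u\cdot\nabla u-a\partial_tu).
\]
Suppose that $\norm u_{\cX_r(D(z_m,R))}\le\ell_m^{-L}$, with $2\le R\le2+\gamma^{-1}$, and let $\frac1{r_1}=\max(\frac1r-\gamma,\frac14)$. By \eqref{unif}, and \eqref{interp} with $k=\gamma^{-1}$, the term $u\cdot\nabla u$ is bounded by $\ell_m^{-L}$ in $L^2L^{r_1}(D(z_m,R))$. So is $f_m$. The data and sources located outside this disc contribute $O(1)$ to the norm in $\cX_{r_1}(D(z_m,R-1))$, by \eqref{unif} and \eqref{kernel}. The remaining part of $a\partial_tu$ is supported in $D(z_m,\frac12)$ and can be absorbed. Hence $\norm u_{\cX_{r_1}(D(z_m,R-1))}\le\ell_m^{-L}$. Starting from $r=q$, at most $\gamma^{-1}$ steps give the first assertion.

Let $(\bar u,\bar F)$ be the solution from Lemma \ref{lem:device} with $\ell=\ell_m$, translated to $z_m$, and let $\bar f$ be its Lorentz force. Set $\mathsf e_z=\norm{u-\bar u}_{\cX_q(D_z)}$. By \eqref{df}, \eqref{unif}, \eqref{Fm}, \eqref{interp} and \eqref{Linf},
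\[
\norm{f_m-\bar f}_{L^2L^q}\lesssim\ell_1^{\frac\gamma2}\mathsf e_{z_m},\qquad\norm{u\otimes u-\bar u\otimes\bar u}_{L^2W^{1,q}(D_z)}\lesssim\ell_1^{\frac\gamma2}\mathsf e_z .
\]
We treat $a\dot u$, as well as the data and forces of the other amplifiers, as given sources. A partition of unity and \eqref{loc1} give
\[
\mathsf e_z\lesssim\kappa_m+\sum_{i\ne m}\jb{z-z_i}^{-2}+\ell_1^{\frac\gamma2}\Big(\mathsf e_{z_m}+\sum_{z'}\jb{z-z'}^{-3}\mathsf e_{z'}\Big).
\]
Since $|z_i-z_m|\ge\ell_m^{-Q/2}$ for $i\ne m$, the sum over $i$ is $\lesssim\ell_m^{-Q/4}\jb{z-z_m}^{1/2}$. We divide by $\jb{z-z_m}^{1/2}$, take the supremum and use \eqref{sums} to find that
\[
\mathsf e_{z_m}\lesssim\kappa_m+\ell_m^{-Q/4}.
\]
The first assertion also holds for $\bar u$. For large $Q$ and $K$, interpolation therefore gives $\norm{u-\bar u}_{L^2W^{2,3}(D_{z_m})}\le\ell_m^{10}$. Since $W^{2,3}\subset W^{1,\infty}$, admissibility follows from Lemma \ref{lem:device}.

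Finally, the two accelerations differ by $O(\mathsf e_{z_m})$ in $L^2L^q(D_{z_m})$. The support of $a$ in $D_{z_m}$ has measure $O(\ell_m^2)$ and, up to time $S_m^2\tau_m$, it stays in $z_m+\ell_m\Omega$. Thus \eqref{acc} also follows from Lemma \ref{lem:device}.
\end{proof}

\subsection{Choice of the density}
Let $\mathcal K$ be the set of families $h=(h_m)_{m\le N}$ such that $h_m$ is supported in $\overline{\cB_m}$, $|h_m|\le1$ and $|\nabla h_m|\le S_m^{n+4}/\ell_m$. It is convex, and compact in the uniform topology.

For $h\in\mathcal K$, let $b=\sum_m\kappa_mh_m$. We consider two solutions with $(u_0,F_0)$ as in \eqref{data}. The second has $a_0^2=b$. The first has the same initial density, except that the last function $h_N$ is translated by $\eta_Ne_2$.

For $y\in\cB_m$, let $Y^i(t,y)$ be the trajectory of $u^i_h$ starting at $y$, except that $Y^1$ starts at $y+\eta_Ne_2$ when $m=N$. Near each blob, $u_0$ does not depend on $x_2$, so $\delta v(0)=0$. We are thus in the setting of \eqref{diff}--\eqref{lagr}. The output of the $m$-th amplifier is
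\[
\cM_m(t)\bydef\kappa_m\int h_m(y)\,\xi(t,y)\,dy .
\]
It satisfies
\begin{equation}\label{moment}
\cM_m'(t)=\int_0^t\!\!\int(g_m)_h\,dx\,dt' .
\end{equation}

Let $\Theta(\xi)=\min(1,\xi_1^+,\xi_2^+)-\min(1,\xi_1^-,\xi_2^-)$, where $\xi_i^\pm=\max(\pm\xi_i,0)$. Both coordinates of $\Theta(\xi)\xi$ are nonnegative. We define
\[
\widetilde h_m(y)=\chi\Big(\frac{2(y-z_m)}{\ell_m}\Big)\,\Theta\Big(\frac{S_m^3\,\xi(2\tau_m,y)}{\ell_m}\Big),\qquad\widetilde\cM_m=\kappa_m\int\widetilde h_m\,\xi(2\tau_m)\,dy,
\]
and
\[
h_m'=\frac{\mu_m}{\max(\mu_m,|\widetilde\cM_m|)}\,\widetilde h_m .
\]
By Lemma \ref{lem:dec}, and Lemma \ref{lem:amp} with $V^1=V^2$, the maps $Y^i(2\tau_m,\cdot)$ have Lipschitz constant $O(S_m^n)$ on $\cB_m$. Hence $h'\in\mathcal K$.

The map $h\mapsto h'$ is continuous. Indeed, the velocities depend continuously on $h$ in $L^2_{\rm loc}$, by Lemma \ref{lem:comp} and uniqueness. The bounds in $\cX_4(D_{z_m})$ upgrade this to continuity in $L^2W^{1,\infty}(D_{z_m})$, so the trajectories depend continuously on $h$ as well.

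By Schauder's theorem, there is a fixed point $h=h'$, which we keep from now on.

\subsection{Localized stability estimates}
We set
\[
c_z(t)\bydef\norm{\delta u}_{L^2_tL^p(D_z)},\qquad\Xi_m(t)\bydef\norm\xi_{L^\infty_tL^p(\cB_m)},\qquad\varpi_t(z)\bydef\jb z^{-3}+t\jb z^{-2}.
\]

\begin{lemma}\label{lem:loc}
For $t\le\frac14$ and $m\le N$, it holds that
\begin{align}
\Big\Vert\delta u+\sum_i\cS g_i\Big\Vert_{L^2_tL^p(D_z)}&\lesssim t^\gamma\sum_{z'}\jb{z-z'}^{-3}c_{z'}+\sum_i\ell_i^\gamma\,\varpi_t(z-z_i)\,c_{z_i},\label{E1}\\
\norm{\cS g_m}_{L^2_tL^p(D_z)}&\lesssim\kappa_m,\label{E2}\\
\norm{\cS g_m}_{L^2_tL^p(D_z)}&\le\kappa_m\ell_m^{-L}\jb{z-z_m}^{-2}\,(c_{z_m}+\Xi_m).\label{E3}
\end{align}
Moreover,
\begin{equation}\label{E4}
\Xi_m(t)\lesssim\Xi_m(0)+c_{z_m}(t)\quad\text{for }t\le\tau_m,\qquad\text{and}\qquad(c_{z_m}+\Xi_m)(\tau_m)\lesssim\kappa_{m+1}.
\end{equation}
\end{lemma}

\begin{proof}
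Since $2/p\le s$, the bounds \eqref{df}, \eqref{unif} and \eqref{Fm} give $\norm{\delta f_i}_{L^2_tL^1}\lesssim\ell_i^\gamma c_{z_i}$. Furthermore, $u^1\otimes\delta u$ and $\delta u\otimes u^2$ are $O(c_z)$ in $L^q_tL^p(D_z)$, because $\frac1{k_0}+\frac12=\frac1q$. Thus \eqref{E1} follows from \eqref{diff} and \eqref{loc2}. The bound \eqref{E2} follows from \eqref{loc2} and $\norm{g_m}_{L^2L^1}\lesssim\kappa_m$.

To prove \eqref{E3}, let $\psi$ be supported in $(0,t)\times D_z$, with unit norm in $L^2L^{p'}$. By \eqref{loc1}, the function \eqref{phi} satisfies $\norm\phi_{\cX_{p'}(D_{z_m})}\lesssim\jb{z-z_m}^{-2}$. We multiply it by a cutoff supported in $D_{z_m}$ and equal to $1$ on $D(z_m,\frac12)$. Then \eqref{lagr}, \eqref{conv} and the embedding $W^{1,p'}\subset L^{2p/(p-2)}$ give
\[
\Big|\iint g_m\cdot\phi\Big|\lesssim\kappa_m\jb{z-z_m}^{-2}\big(\norm{\delta v}_{L^2_tL^p(\cB_m)}+\Xi_m\norm{\dot u^2}_{L^2L^2(D_{z_m})}\big).
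\]
We conclude by \eqref{dv}, applied within $D_{z_m}$, and Lemma \ref{lem:dec}.

Before time $\tau_m$, the $m$-th blob has met no obstacle. The first part of \eqref{E4} therefore follows from Lemma \ref{lem:amp}(i), \eqref{adm} and Gr\"onwall's lemma. For the second part, take $t=\tau_m$ in \eqref{E1}. We use \eqref{E2} for $i>m$, and \eqref{E3} together with the first part for $i\le m$. Since $\kappa_i\ell_i^{-L}\le\ell_i$, all terms containing $c$ are absorbed by $\sup_zc_z$. Finally, $\Xi_i(0)=0$ for $i<N$ and $\Xi_N(0)\le\kappa_{N+1}$. Hence $\sup_zc_z(\tau_m)\lesssim\kappa_{m+1}$.
\end{proof}

\subsection{Transmission along the chain}

\begin{proposition}\label{prop:chain}
For every $m\le N$, the vector $\cM_m(2\tau_m)$ has nonnegative coordinates and modulus $\mu_m$.
\end{proposition}

\begin{proof}
By the definition of the fixed point, it suffices to show that $|\widetilde\cM_m|\ge\mu_m$. We argue by downward induction. Suppose that $m<N$ and that the result holds for $m+1$; the case $m=N$ is treated at the end. We drop the index $m$ from $\ell,S,\tau,d,\eta$, and we consider times $t\le2\tau$.

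\emph{Step 1: the size of $\delta u$.} Let $\vartheta$ be the cutoff of Section \ref{sec:3} with $T=\tau_{m+1}$. By \eqref{acc},
\[
A\bydef\norm{\vartheta g_{m+1}}_{L^2_{2\tau}L^1}\le\kappa_{m+1}\ell^{\frac32-C\epsilon}.
\]
The proof of \eqref{E3}, applied to the test function $(1-\vartheta)\phi$, involves only times before $\tau_{m+1}$. Together with \eqref{E4}, it shows that $\cS((1-\vartheta)g_{m+1})$ is $O(\kappa_{m+2})$ in $L^2_tL^p(D_z)$.

We use \eqref{E2} for $i\ge m+2$, \eqref{E3} for $i=m$, and both \eqref{E3} and \eqref{E4} for $i<m$. With $\varpi=\varpi_{2\tau}$, the estimates \eqref{E1} and \eqref{loc2} become
\begin{equation}\label{main}
\begin{gathered}
\norm{\delta u+\cS g_{m+1}}_{L^2_tL^p(D_z)}\lesssim(\mathcal Ac)_z+A',\\
\norm{\cS g_{m+1}}_{L^2_tL^p(D_z)}\lesssim\omega_z\bydef A\,\varpi(z-z_{m+1})+A',
\end{gathered}
\end{equation}
where $A'=\kappa_{m+2}+\ell^2\,\Xi_m(t)$ and
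\[
(\mathcal Ac)_z=\ell^\gamma\sum_{z'}\jb{z-z'}^{-3}c_{z'}+\ell^\gamma\varpi(z-z_{m+1})c_{z_{m+1}}+\sum_{i\ne m+1}\ell_i^\gamma\jb{z-z_i}^{-2}c_{z_i}.
\]
For $i\neq m+1$, we have $|z_i-z_{m+1}|\ge d\ge\tau^{-1}$, so that $\varpi(z_i-z_{m+1})\simeq\tau|z_i-z_{m+1}|^{-2}$. It follows from \eqref{sums} that $\mathcal A\omega\lesssim\ell_1^\gamma\omega$. Since $\sup_zc_z/\omega_z$ is finite, \eqref{main} gives $c_z\lesssim\omega_z$.

At $z=z_m$ there is a further gain. Indeed, $\omega_{z_i}\lesssim\omega_{z_m}$ for $i\ne m+1$, and $\sum_{i\ne m}\jb{z_m-z_i}^{-2}\le\ell$. Hence $(\mathcal Ac)_{z_m}\lesssim\ell^\gamma\omega_{z_m}$, which yields
\[
\norm{\delta u+\cS g_{m+1}}_{L^2_tL^p(D_{z_m})}\lesssim\kappa_{m+1}\ell^{\frac52+\gamma-C\epsilon}d^{-2}+A'.
\]

\emph{Step 2: the signal.} Let $\mathsf J=\operatorname{diag}(-1,1)$. By \eqref{far} and \eqref{moment}, on $D_{z_m}$,
\[
-(\cS g_{m+1})_h=\frac{\mathsf J\cM'_{m+1}(t)}{2\pi d^2}+O(\kappa_{m+1}d^{-3}).
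\]
We define $R$ and $\zeta_R$ by
\[
\delta u_h=\frac{\mathsf J\cM_{m+1}'(t)}{2\pi d^2}+R,\qquad\zeta_R(t,y)=\int_0^t|R(t',Y^2(t',y))|\,dt',
\]
and we write $[\,\cdot\,]=\ell^{-2/p}\norm\cdot_{L^p(\cB_m)}$. Recall that $2/p=\gamma/2$, that $\eta\simeq\kappa_{m+1}\ell^{3+O(\beta)}d^{-2}$, and that $\kappa_{m+2}\le\ell^{K\beta}\kappa_{m+1}$. Step 1 and the Cauchy--Schwarz inequality in time give
\begin{equation}\label{noise}
[\zeta_R(t)]\le\ell^{\frac\gamma4}\eta+\ell\,\sup_{t'\le t}\,[\xi(t')].
\end{equation}

We now apply Lemma \ref{lem:amp}(i) and \eqref{adm} to the blob $m+1$. They give
\[
\sup_{t\le2\tau}|\cM_{m+1}|\lesssim S^5\mu_{m+1},\qquad\int_{2\tau_{m+1}}^{2\tau}|\cM'_{m+1}|\,dt\lesssim S^{-6}\mu_{m+1}.
\]
Moreover, $|\cM_{m+1}(0)|\le S^{-6}\mu_{m+1}$. By the induction hypothesis, the vector
\[
\bar\xi\bydef\frac{\mathsf J\cM_{m+1}(2\tau_{m+1})}{2\pi d^2}
\]
satisfies $\bar\xi_1\le0\le\bar\xi_2$ and $|\bar\xi|=\eta$.

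On $\cB_m$, we have $\xi(0)=0$ and $\partial_t\xi=u^1_h(Y^1)-u^1_h(Y^2)+\delta u_h(Y^2)$. Up to time $\tau$, the Lipschitz constant of $u_h^1$ near the blob has time integral at most $S^{-10}$. Therefore
\begin{equation}\label{input}
\begin{gathered}
\sup_{t\le\tau}|\xi|\lesssim S^5\eta+\zeta_R(\tau),\qquad|\xi(\tau)-\bar\xi|\lesssim S^{-5}\eta+\zeta_R(\tau),\\
\int_\tau^t|\delta u_h(Y^2)|\,dt'\lesssim S^{-6}\eta+\zeta_R(t).
\end{gathered}
\end{equation}

\emph{Step 3: amplification.} By \eqref{noise} and \eqref{input}, $[\zeta_R(\tau)]\lesssim\ell^{\gamma/4}\eta$ and $[\xi(\tau)]\lesssim\eta$. We then combine Lemma \ref{lem:amp}(ii) with \eqref{noise}. The last term of \eqref{noise} is absorbed, since $\ell S^C\ll1$. An induction on $k$ gives
\[
\sup_{\tau\le t\le\sigma_k\tau}[\xi(t)]\lesssim S^k\eta,\qquad[\zeta_R(\sigma_k\tau)]\lesssim\ell^{\frac\gamma4}S^k\eta,\qquad0\le k\le n .
\]
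By Chebyshev's inequality, $\zeta_R(\sigma_k\tau,y)\le S^{k-5}\eta$ for all $0\le k\le n$, except on a set of measure at most $\ell^2/4$.

In view of \eqref{tune} and \eqref{input}, the assumptions of Lemma \ref{lem:amp}(iii) hold, after rescaling, on a subset of $D(z_m,\ell/2)$ of measure at least $\ell^2/4$. On this set, the coordinates of $\xi(2\tau)$ have the same sign and have modulus $\gtrsim S^{-5/2}\ell$, which exceeds $S^{-3}\ell$. Thus $|\widetilde h_m|=1$ there. The coordinates of $\widetilde h_m\xi(2\tau)$ are nonnegative everywhere, so there is no cancellation, and
\[
|\widetilde\cM_m|\ge\tfrac14\kappa_m\ell^3S^{-3}\ge\mu_m .
\]

\emph{The case $m=N$.} There is no blob $m+1$, and Step 1 reduces to $\sup_zc_z\lesssim\ell^2\Xi_N$. Hence \eqref{noise} holds with $R=\delta u_h$. Since $\xi(0)=\eta e_2$, the bounds \eqref{input} hold with $\bar\xi=\eta e_2$. Step 3 is unchanged.
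\end{proof}

\subsection{Proof of Theorem \ref{thm:2}}
We let $N\to\infty$. Along a subsequence, each function $h_m$ converges uniformly. The initial densities of both solutions then converge uniformly to the same function $\rho_0=1+\sum_m\kappa_mh_m$. We have
\[
\norm{\kappa_mh_m}_{C^\alpha}\lesssim\kappa_m\big(S_m^{n+4}/\ell_m\big)^\alpha\le\ell_m^{K(1-\alpha(1+\beta))-2Q-10}\le\ell_m,
\]
provided that $K$ is large. By \eqref{small}, the sums in \eqref{data} converge in $W^{1,q}\times H^s$, hence in $L^2\times H^s$. They are locally finite, so their limits are smooth. All these norms are less than $\varepsilon_0$ if $\ell_1$ is small.

By Lemma \ref{lem:comp}, a further subsequence of the pairs of solutions converges to two global Leray solutions with the same data. For each fixed $m$, the bounds of Lemma \ref{lem:dec} ensure that the trajectories issued from $\cB_m$ converge uniformly. Proposition \ref{prop:chain} therefore passes to the limit:
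\[
\Big|\kappa_m\int h_m(y)\,(Y^1-Y^2)(2\tau_m,y)\,dy\Big|=\mu_m>0\qquad\text{for every }m .
\]
Both velocities belong to $L^2W^{1,\infty}(D_{z_m})$, so they must differ on $(0,2\tau_m)$. Since $\tau_m\to0$, they differ on every interval $(0,t)$.

Finally, Lemmas \ref{lem:loss} and \ref{lem:X} give $u^i\in\cX_q$ on every bounded time interval, and \eqref{Hs} gives $F^i\in L^\infty_{\rm loc}H^s$. As $u^i\in L^2_{\rm loc}L^{q'}$ and $j^i\in L^2L^2$, we may multiply the equations by $u^i$ and $F^i$. This gives equality in \eqref{energy}.\qed

\appendix

\section{Estimates for the Stokes system}

We recall some standard facts, on time intervals of length at most one. The kernel $\Gamma$ of $e^{t\Delta}\PP$ satisfies
\begin{equation}\label{kernel}
|\nabla^k\Gamma(t,x)|\lesssim(\sqrt t+|x|)^{-2-k}.
\end{equation}
It does not couple horizontal and vertical components. Its horizontal block is $e^{t\Delta}(\delta_0\,{\rm Id}-\frac1{2\pi}\nabla^2\log|x|)$. For $t\le1\le|x|$, this block equals
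\begin{equation}\label{far}
\frac{2\,x\otimes x-|x|^2\,{\rm Id}}{2\pi|x|^4}+O\big(e^{-|x|^2/8}\big).
\end{equation}
For $1\le r_1\le r_2\le\infty$, with $r_1<r_2$ if $k=0$, it follows from \eqref{kernel} that
\begin{equation}\label{LpLq}
\norm{\nabla^ke^{t\Delta}\PP g}_{L^{r_2}}\lesssim t^{-\frac k2-\frac1{r_1}+\frac1{r_2}}\norm g_{L^{r_1}}.
\end{equation}
We combine \eqref{LpLq} with Young's inequality, or with the Hardy--Littlewood--Sobolev inequality, in time. Maximal regularity (see, for instance, \cite{DW}) states that, for $1<k,r<\infty$,
\begin{equation}\label{MR}
\begin{aligned}
\norm{(\partial_t,\nabla^2)\cS g}_{L^kL^r}&\lesssim\norm g_{L^kL^r},\\
\norm{e^{t\Delta}w_0+\cS g}_{\cX_r}&\lesssim\norm{w_0}_{B^1_{r,2}}+\norm g_{L^2L^r}.
\end{aligned}
\end{equation}

By interpolation, $\cX_r\subset L^kB^{1+2/k}_{r,1}$ for $2<k<\infty$, on the plane or on a disc. The embeddings of Besov spaces (see \cite[Chapter 2]{BCD}) then give
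\begin{align}
\norm w_{L^kW^{1,r_1}}&\lesssim\norm w_{\cX_r},&&\tfrac1r-\tfrac1k\le\tfrac1{r_1}\le\tfrac1r,\label{interp}\\
\norm{u\cdot\nabla w}_{L^2L^r}&\lesssim\norm u_{L^4L^4}\norm w_{\cX_r},&&1<r\le4,\label{conv}\\
\norm w_{L^{k_0}L^\infty}&\lesssim\norm w_{\cX_q},&&\tfrac1q=1-\gamma,\quad\tfrac1{k_0}=\tfrac12-\gamma,\quad0<\gamma<\tfrac12.\label{Linf}
\end{align}

Finally, let $g$ be supported in $D_{z'}$, and let $q,\gamma$ be as in \eqref{Linf}. For $1<r,p<\infty$,
\begin{equation}\label{loc1}
\begin{aligned}
\norm{\cS g}_{\cX_r(D_z)}&\lesssim\jb{z-z'}^{-2}\norm g_{L^2L^r},\\
\norm{\cS\div g}_{\cX_r(D_z)}&\lesssim\jb{z-z'}^{-3}\norm g_{L^2W^{1,r}},
\end{aligned}
\end{equation}
and
\begin{equation}\label{loc2}
\begin{aligned}
\norm{\cS g}_{L^2_tL^p(D_z)}&\lesssim\big(\jb{z-z'}^{-3}+t\jb{z-z'}^{-2}\big)\norm g_{L^2_tL^1},\\
\norm{\cS\div g}_{L^2_tL^p(D_z)}&\lesssim t^\gamma\jb{z-z'}^{-3}\norm g_{L^q_tL^p}.
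\end{aligned}
\end{equation}
If $|z-z'|\le3$, these bounds follow from \eqref{MR} and \eqref{LpLq}. Otherwise, they follow from \eqref{kernel} and the identity $\partial_t\cS g=\Delta\cS g+\PP g$.

\section{Estimates for the wave equation}

The first estimate below is a physical-space variant of the improved Strichartz estimates of Klainerman and Tataru \cite{KT}. The second is the classical local energy decay.

\begin{lemma}\label{lem:wave}
Let $\Phi=e^{\pm it|\nabla|}\phi_\lambda$, with $\phi\in L^2(\R^2)$. For every $R>0$,
\begin{align}
\big\Vert\sup_x\norm\Phi_{L^2(D(x,R))}\big\Vert_{L^4(0,1)}&\lesssim\min\big(R^{\frac12}\lambda^{\frac14},R\lambda^{\frac34}\big)\norm\phi_{L^2},\label{Str}\\
\sup_x\norm\Phi_{L^2(\R\times D(x,R))}&\lesssim R^{\frac12}\norm\phi_{L^2}.\label{LED}
\end{align}
\end{lemma}

\begin{proof}
For $\lambda=1$, \eqref{Str} follows from Bernstein's inequality and the conservation of the $L^2$ norm. For $\lambda>1$, stationary phase bounds the kernel of the frequency-localized propagator by
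\[
\lambda^2\jb{\lambda t}^{-\frac12}\jb{\lambda(|x|-|t|)}^{-3}.
\]
The integral of this function over any disc of radius $R$ is $\lesssim\min(R\lambda^{1/2},R^2\lambda^{3/2})|t|^{-1/2}$. By Schur's test, the same quantity bounds the norm of the propagator from $L^2(D)$ to $L^2(D')$, for any two such discs. We let the center of the disc depend measurably on time. The $TT^*$ argument and the Hardy--Littlewood--Sobolev inequality then give \eqref{Str}.

For \eqref{LED}, after a decomposition into sectors and a rotation, we may assume that the frequencies $k$ of $\phi$ satisfy $k_1\ge|k|/2$. The change of variables $k\mapsto(|k|,k_2)$ and Plancherel's theorem give $\norm\Phi_{L^\infty_{x_1}L^2_{t,x_2}}\lesssim\norm\phi_{L^2}$. It remains to integrate over an interval of length $2R$ in $x_1$.
\end{proof}

\end{document}
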